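\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\KG}{KG}

\begin{document}
\title{Partite complexes with few facets and\\ vertex deletion in Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is known that the chromatic number of the Kneser graph $\KG(n,k)$, $n\ge 3k$,
can be lowered by two by deleting a $k$-partite family of $3^k$ vertices.
Kiselev and Kupavskii suggested that $3$ is the correct exponential base
for such deletions.
We prove that the van Kampen obstruction of a $(k-1)$-dimensional complex
vanishes whenever its facets form a $k$-partite family with fewer than
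$2.7^k$ members. For $k\ge 4$, such a complex therefore embeds in
$\RR^{2k-2}$, and deleting such a family from $\KG(n,k)$ lowers the chromatic
number by at most one.
For $k$-partite families this improves the best reported base $2.66285$.
The question for arbitrary families remains open.
\end{abstract}

\section{Introduction}

The Kneser graph $\KG(n,k)$ has the $k$-subsets of $[n]=\{1,\ldots,n\}$
as its vertices, and two vertices are adjacent if they are disjoint.
By a theorem of Lov\'asz~\cite{L}, its chromatic number is $n-2k+2$ for
$n\ge 2k$.
Let $D_j(n,k)$ denote the least number of vertices whose deletion leaves
a $j$-colorable graph. The determination of $D_j(n,k)$ goes back to a
question of Erd\H{o}s and Hajnal (see~\cite{NW} for its history).

Kiselev and Kupavskii~\cite[Section~2.1]{KK} observed that
$D_{n-2k}(n,k)\le 3^k$ for $n\ge 3k$.
The deleted sets are the transversals of $k$ disjoint triples.
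They are the facets of the join of $k$ three-point sets, which is a standard
example of a $(k-1)$-dimensional complex that does not embed in $\RR^{2k-2}$.
Kiselev and Kupavskii conjectured that $D_{n-2k+1}(n,k)$ grows exponentially
in $k$, and suggested that the correct base is $3$.
Recently, Naserasr and Wang~\cite[Section~7]{NW} reported a computer-assisted
proof of
\[
D_{n-2k+1}(n,k)\ge \frac{2.66285^{\,k-1}}{k},
\]
as well as the bound $3^{k-1}$ for $k\ge 4270$ and $2k\le n\le 7k/3$.
To our knowledge, the displayed bound is also the best general lower bound for
$D_{n-2k}(n,k)$.

In this paper, we study $k$-partite families, a class that contains the above
example. We show that a $(k-1)$-dimensional complex whose facets form a
$k$-partite family with fewer than $2.7^k$ members has vanishing van Kampen
obstruction (Theorem~\ref{thm:main}). This applies to every balanced complex
with so few facets. It follows that at least $2.7^k$ vertices are needed in a
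$k$-partite family whose deletion makes $\KG(n,k)$ colorable with $n-2k$ colors,
where $k\ge4$ (Theorem~\ref{thm:Kneser}). No computer calculation is needed.

These results do not settle the question of Kiselev and Kupavskii.
They concern only $k$-partite families and a decrease of the chromatic number
by two, and the base is $2.7$ rather than $3$.

The proof begins with the usual cocycle of alternating pairs for a random
order of the vertices. We then reduce its support by adding coboundaries, one
part at a time. Such random reductions of cochains are familiar from
Gromov's filling estimates~\cite{G}. The additional ingredient here is a
potential in which the number of facets through a face is raised to a power
greater than one.

Section~\ref{Sec:pre} collects the definitions and the known results that we use.
Section~\ref{Sec:one} gives the estimate for a single part.
In Section~\ref{Sec:main}, this estimate is iterated to prove the embedding theorem.
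The application to Kneser graphs is in Section~\ref{Sec:Kneser}.
A numerical inequality is verified in the Appendix.

\section{Preliminaries}\label{Sec:pre}

\subsection{Definitions and notation}

All sets and complexes are finite, and $k\ge2$.
By a {\em facet} of a $(k-1)$-dimensional simplicial complex we mean a face with
$k$ vertices. A family $\cD$ of $k$-sets is {\em $k$-partite} if there are
pairwise disjoint sets $V_1,\ldots,V_k$, called {\em parts}, such that every
member of $\cD$ has exactly one element in each $V_i$. We then write
$A=(a_1,\ldots,a_k)$ for $A\in\cD$, where $a_i\in V_i$.

For a statement $Q$, the symbol $[Q]$ is $1$ if $Q$ holds and $0$ otherwise.
The following constants and function are fixed throughout:
\[
\alpha=\frac{12}{7},\qquad \theta=\frac{5}{14},\qquad
g(m)=\left(\frac m2\right)^{\alpha}.
\]
Since $(20/27)^{24/7}=0.3573\ldots>\theta$, we have
\begin{equation}\label{eq:const}
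\theta\,4^{-\alpha}\le 2.7^{-2\alpha}.
\end{equation}
For a function $x:V\to\RR_{\ge0}$, set
\[
\|x\|=\Bigl(\sum_{v\in V}x(v)^{1/\alpha}\Bigr)^{\alpha}.
\]
As $0<1/\alpha<1$, the reverse Minkowski inequality gives
$\|x+x'\|\ge\|x\|+\|x'\|$.

\subsection{The van Kampen obstruction}

Let $K$ be a $(k-1)$-dimensional complex, and let $\cD$ be its family of facets.
Fix a linear order on the vertices of $K$.
Let $P$ be the set of ordered pairs of disjoint members of $\cD$.
For $f:P\to\ZZ$, define
\[
f^*(A,B)=(-1)^{k-1}f(B,A).
\]
For $(A,B)\in P$ with $A=\{a_1<\cdots<a_k\}$ and $B=\{b_1<\cdots<b_k\}$, set
\[
c(A,B)=[\,a_1<b_1<a_2<b_2<\cdots<a_k<b_k\,].
\]
Let $\rho$ be a face with $k-1$ vertices that is disjoint from a facet $B$.
Define $e_{\rho,B}:P\to\ZZ$ by $e_{\rho,B}(A,B)=(-1)^{j-1}$ if
$\rho=A\setminus\{a_j\}$, and let $e_{\rho,B}$ be zero on all other pairs.

The {\em van Kampen obstruction}~\cite{vK} of $K$ {\em vanishes} if $c+c^*$ is an
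integer linear combination of the functions $e_{\rho,B}+e_{\rho,B}^*$.
This property does not depend on the order of the vertices. Up to a global
sign, $c+c^*$ records the intersection numbers of disjoint facets when the
vertices are placed on the moment curve in $\RR^{2k-2}$.

\begin{prop}[Shapiro~\cite{Sh} and Wu~\cite{W}; see {\cite[Appendix~D]{MTW}}]
\label{prop:SW}
Suppose that $k\ge4$. If the van Kampen obstruction of a $(k-1)$-dimensional
complex $K$ vanishes, then $K$ has a piecewise linear embedding in $\RR^{2k-2}$.
\end{prop}

Now suppose that $\cD$ is $k$-partite with parts $V_1,\ldots,V_k$, and that
$V_i$ precedes $V_{i+1}$ in the order for every $i$. Then
\begin{equation}\label{eq:c}
c(A,B)=\prod_{i=1}^k[a_i<b_i].
\end{equation}
We call $\varphi:\cD\times\cD\to\ZZ$ {\em degenerate} if, for some $j$, the value
$\varphi(A,B)$ depends only on $(A\setminus V_j,B)$, or depends only on
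$(A,B\setminus V_j)$.

\begin{lem}\label{lem:deg}
If $c$ agrees on $P$ with a sum of degenerate functions, then the van Kampen
obstruction of $K$ vanishes.
\end{lem}
\begin{proof}
Suppose that $\varphi(A,B)=\psi(A\setminus V_j,B)$, and let $f$ be the restriction
of $\varphi$ to $P$. Then
\[
f=(-1)^{j-1}\sum \psi(\rho,B)\,e_{\rho,B},
\]
where the sum is over the disjoint pairs $(\rho,B)$ with $B\in\cD$ and
$\rho=A\setminus V_j$ for some $A\in\cD$. Hence $f+f^*$ is an integer combination of
the functions $e_{\rho,B}+e_{\rho,B}^*$.

If $\varphi$ is of the second kind, then $f^*$ is the restriction of a function of
the first kind. The same conclusion follows, because $f^{**}=f$.
Summing over the degenerate functions proves the lemma.
\end{proof}

\subsection{Colorings and embeddings}

For a family $\mathcal F$ of sets, let $\KG(\mathcal F)$ be the graph on
$\mathcal F$ in which disjoint sets are adjacent.

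\begin{prop}[Sarkaria~\cite{Sa}; see {\cite[Theorem~5.8.2]{M}}]\label{prop:Sar}
Let $K$ be a simplicial complex with $n$ vertices, and let $\mathcal F$ be its
family of minimal nonfaces. If $d\le n-\chi(\KG(\mathcal F))-2$, then $K$ does not
embed in $\RR^d$.
\end{prop}

\section{Reduction on a single part}\label{Sec:one}

In this section, $V$ is a nonempty finite set with a uniformly random linear
order. We write $t(a,b)=[a<b]$. For functions $r,s:V\to\ZZ$, set
\[
S(r,s)=\{(a,b)\in V\times V \mid a\ne b,\ t(a,b)\ne r(a)+s(b)\}.
\]
Our aim is to choose $r$ and $s$ so that this set has small weight.
We first count its elements in the initial segments of two given lists.

\begin{lem}\label{lem:block}
Let $a_1,\ldots,a_N$ and $b_1,\ldots,b_N$ be two fixed enumerations of $V$.
There is a randomized rule for choosing $r$ and $s$ from the order with the
following property. For all $1\le m,l\le N$, the expected number $E(m,l)$ of elements of
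$S(r,s)$ in $\{a_1,\ldots,a_m\}\times\{b_1,\ldots,b_l\}$ satisfies
\[
E(m,l)\le\theta\,g(m)g(l).
\]
\end{lem}
\begin{proof}
Generate the order by placing the elements of $V$ independently and uniformly
in $[0,1)$. We also regard this interval as a circle.

Put $p=a_1$ and $q=b_1$. Define $T(a,b)=t(a,b)$ for $a\ne b$, and
$T(a,a)=\lambda(a)$, where the values $\lambda(a)\in\{0,1\}$ will be chosen below.
Take
\[
r(a)=T(a,q)-T(p,q),\qquad s(b)=T(p,b).
\]
For $a\neq b$, the pair $(a,b)$ belongs to $S=S(r,s)$ exactly when
\[
\Delta(a,b)=T(a,b)-T(a,q)-T(p,b)+T(p,q)
\]
is nonzero. In particular, $S$ contains no pair with $a=p$ or $b=q$. Thus
$E(m,l)=0$ if $m=1$ or $l=1$, and we may assume that $m,l\ge2$.

\medskip
\noindent
{\bf Case 1:} $p\ne q$.
Suppose first that $a,b,p,q$ are distinct. Then $\Delta(a,b)\ne0$ exactly when the
chords $pa$ and $qb$ cross. This has probability $1/3$.

The points $p$ and $q$ divide the circle into two arcs. Let $I$ be the arc lying
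between them in $[0,1)$. For $v\notin\{p,q\}$, define
\[
\varepsilon(v)=
\begin{cases}
1-[v\in I] & \text{if } p<q,\\
[v\in I] & \text{if } q<p.
\end{cases}
\]
Substitution in the definition of $\Delta$ gives
\begin{gather*}
\Delta(q,v)=\varepsilon(v)-\lambda(q),\qquad
\Delta(v,p)=\varepsilon(v)-\lambda(p),\\
\Delta(q,p)=1-\lambda(p)-\lambda(q).
\end{gather*}
Choosing $\lambda(q)$ and $\lambda(p)$ is therefore the same as choosing two arcs
$J$ and $J'$, each of which is $I$ or its complement, with
\[
(q,v)\in S\iff v\in J,\qquad (v,p)\in S\iff v\in J'.
\]
Moreover, $(q,p)\in S$ exactly when $J=J'$.

The length of the shorter arc is uniform on $[0,1/2]$. If it is less than
$\theta/2$, let both $J$ and $J'$ be the shorter arc. Otherwise, choose $J$ by a fair
coin and let $J'$ be the other arc. Then $(q,p)\in S$ with probability $\theta$.
Each of the pairs $(q,v)$ and $(v,p)$ belongs to $S$ with probability
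\[
\frac{\theta^2}{4}+\frac{1-\theta}{2}=\frac{277}{784}<\theta.
\]
Every pair thus belongs to $S$ with probability at most $\theta$, and
\[
E(m,l)\le\theta(m-1)(l-1)\le\theta\,g(m)g(l)
\]
by Lemma~\ref{lem:num}~(i).

\medskip
\noindent
{\bf Case 2:} $p=q$.
For distinct $a,b\ne p$, we have
\[
\Delta(a,b)=t(p,a)+t(a,b)+t(b,p)-2+\lambda(p).
\]
The sum of the first three terms is $2$ or $1$ according to the cyclic
orientation of $(p,a,b)$. Hence choosing $\lambda(p)$ is the same as choosing a
direction around the circle. If $\prec$ is the order on $V\setminus\{p\}$ obtained
by starting from $p$ in that direction, then $(a,b)\in S$ exactly when $a\prec b$.

Set $X=\{a_2,\ldots,a_m\}$ and $Y=\{b_2,\ldots,b_l\}$, and define $w$ by
\[
E(m,l)=\frac{|X||Y|}{2}-w.
\]
We will choose the direction, independently of $m$ and $l$, so that
\begin{equation}\label{eq:w}
w\ge\frac12,\qquad\text{and}\qquad w\ge\frac56\ \text{ if } m,l\ge3.
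\end{equation}
If the two enumerations coincide, use a fixed direction. Then $w=|X\cap Y|/2$,
which gives~\eqref{eq:w}.

Otherwise, let $j\ge2$ be the first index with $a_j\ne b_j$. Put $u=a_j$ and
$v=b_j$, and choose the direction for which $v\prec u$. The order $\prec$ is then
uniform subject to this condition. Define $\phi(u)=1$, $\phi(v)=-1$, and let
$\phi$ be zero elsewhere. For distinct $a,b\ne p$,
\[
\Pr(a\prec b)=\frac12-\frac{\phi(a)-\phi(b)+[(a,b)=(u,v)]-[(a,b)=(v,u)]}{6}.
\]
Write $\phi(X)$ and $\phi(Y)$ for the sums of $\phi$ over $X$ and $Y$. Summing the
last formula gives
\begin{equation}\label{eq:6w}
\begin{split}
6w={}&3|X\cap Y|+|Y|\phi(X)-|X|\phi(Y)\\
&+\bigl([u\in X,\ v\in Y]-[v\in X,\ u\in Y]\bigr).
\end{split}
\end{equation}
The element $u$ precedes $v$ in the first enumeration, and $v$ precedes $u$ in the
second. Thus $v\in X$ implies $u\in X$, and $u\in Y$ implies $v\in Y$.
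Consequently, each of the four terms in~\eqref{eq:6w} is nonnegative.

If $\min\{m,l\}<j$, then $|X\cap Y|\ge\min\{m,l\}-1$, and~\eqref{eq:w} follows.
Suppose that $m,l\ge j$, so that $u\in X$ and $v\in Y$. There are three
possibilities.
\begin{itemize}
\item If $v\notin X$ and $u\notin Y$, then $6w\ge|X|+|Y|+1$.
\item If $v\in X$ and $u\notin Y$, then $v\in X\cap Y$ and $|X|\ge2$. Hence
$6w\ge3+|X|+1\ge6$. The case $v\notin X$, $u\in Y$ is symmetric.
\item If $v\in X$ and $u\in Y$, then $|X\cap Y|\ge2$. Hence $6w\ge6$.
\end{itemize}
This proves~\eqref{eq:w}. The required bound on $E(m,l)$ now follows from
Lemma~\ref{lem:num}~(ii).
\end{proof}

We next pass from initial segments to arbitrary weights.

\begin{prop}\label{prop:one}
Let $x,y:V\to\RR_{\ge0}$. For each linear order on $V$, one can choose
$r,s:V\to\ZZ$ in such a way that
\[
\EE\sum_{(a,b)\in S(r,s)}x(a)y(b)\le 2.7^{-2\alpha}\,\|x\|\,\|y\|.
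\]
\end{prop}
\begin{proof}
Enumerate $V$ in two ways so that
\[
x(a_1)\ge\cdots\ge x(a_N),\qquad y(b_1)\ge\cdots\ge y(b_N).
\]
Set $\xi_m=x(a_m)-x(a_{m+1})$ and $\eta_l=y(b_l)-y(b_{l+1})$, where the terms with
index $N+1$ are zero. Then $x$ is the sum over $m$ of $\xi_m$ times the
indicator function of $\{a_1,\ldots,a_m\}$. By the reverse Minkowski inequality,
\[
\sum_m\xi_m m^\alpha\le\|x\|,\qquad\text{and similarly}\qquad
\sum_l\eta_l\, l^\alpha\le\|y\|.
\]
Under the rule of Lemma~\ref{lem:block}, the expected weight of $S(r,s)$ is
\[
\sum_{m,l}\xi_m\eta_l E(m,l)
\le\theta\,4^{-\alpha}\sum_{m,l}\xi_m\eta_l(ml)^\alpha
\le\theta\,4^{-\alpha}\|x\|\,\|y\|.
\]
For each order, choose $r$ and $s$ minimizing this weight. This does not increase
the expectation, and the result follows from~\eqref{eq:const}.
\end{proof}

\section{Vanishing of the van Kampen obstruction}\label{Sec:main}

We can now prove our main result. The faces of dimension less than $k-1$ are
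unrestricted.

\begin{thm}\label{thm:main}
Let $K$ be a $(k-1)$-dimensional simplicial complex whose facets form a
$k$-partite family $\cD$. If $|\cD|<2.7^k$, then the van Kampen obstruction of $K$
vanishes. If in addition $k\ge4$, then $K$ has a piecewise linear embedding in
$\RR^{2k-2}$.
\end{thm}
\begin{proof}
Let $V_1,\ldots,V_k$ be the parts. Order each part uniformly at random,
independently of the others. Place $V_i$ before $V_{i+1}$ for every $i$, and place
any other vertices last. Write $t_i(a,b)=[a<b]$ for $a,b\in V_i$.

A {\em $j$-prefix} is an element of $V_1\times\cdots\times V_j$. Let $\mu(\sigma)$
be the number of members of $\cD$ containing the prefix $\sigma$. For $j<k$,
\begin{equation}\label{eq:mu}
\mu(\sigma)=\sum_{a\in V_{j+1}}\mu(\sigma a).
\end{equation}
We define integer-valued functions $c_0,\ldots,c_k$, where $c_j$ is a function on
ordered pairs of $j$-prefixes and depends only on the orders of
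$V_1,\ldots,V_j$. Start with $c_0(\emptyset,\emptyset)=1$.

Suppose that $c_{j-1}$ has been defined. For each pair $(\sigma,\tau)$ of
$(j-1)$-prefixes, apply Proposition~\ref{prop:one} to $V_j$ with
\[
x(a)=\mu(\sigma a)^\alpha,\qquad y(b)=\mu(\tau b)^\alpha.
\]
By~\eqref{eq:mu}, we have $\|x\|=\mu(\sigma)^\alpha$ and $\|y\|=\mu(\tau)^\alpha$.
Denote the resulting functions by $r_{\sigma,\tau}$ and $s_{\sigma,\tau}$. They depend
only on $\sigma$, $\tau$ and the order of $V_j$. Set
\[
c_j(\sigma a,\tau b)=
\begin{cases}
c_{j-1}(\sigma,\tau)\bigl(t_j(a,b)-r_{\sigma,\tau}(a)-s_{\sigma,\tau}(b)\bigr)
&\text{if } a\ne b,\\
0&\text{if } a=b.
\end{cases}
\]
Consider the random variables
\[
\Phi_j=\sum_{c_j(\sigma,\tau)\ne0}\bigl(\mu(\sigma)\mu(\tau)\bigr)^\alpha .
\]
The order of $V_j$ is independent of $c_{j-1}$. Conditioning on the earlier
orders and applying Proposition~\ref{prop:one} to each term of $\Phi_{j-1}$, we obtain
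\[
\EE\,\Phi_j\le2.7^{-2\alpha}\,\EE\,\Phi_{j-1}.
\]
Since $\Phi_0=|\cD|^{2\alpha}$, it follows that
\[
\EE\,\Phi_k\le\left(\frac{|\cD|}{2.7^k}\right)^{2\alpha}<1.
\]
For a $k$-prefix $A$, the value $\mu(A)$ is $1$ if $A\in\cD$ and $0$ otherwise.
Thus $\Phi_k$ is the number of pairs in $\cD\times\cD$ on which $c_k$ is nonzero.
We may therefore fix orders for which $c_k$ vanishes on $\cD\times\cD$.

For $A\in\cD$, let $A_j$ be its $j$-prefix. Define
\[
C_j(A,B)=c_j(A_j,B_j)\prod_{i>j}t_i(a_i,b_i)\qquad(A,B\in\cD).
\]
By~\eqref{eq:c}, the function $C_0$ agrees with $c$ on $P$. Our choice of orders
gives $C_k=0$.

Let $(A,B)\in P$, and put $\sigma=A_{j-1}$ and $\tau=B_{j-1}$. Since $a_j\ne b_j$,
\[
C_{j-1}(A,B)-C_j(A,B)
=c_{j-1}(\sigma,\tau)\bigl(r_{\sigma,\tau}(a_j)+s_{\sigma,\tau}(b_j)\bigr)
\prod_{i>j}t_i(a_i,b_i).
\]
The right-hand side is defined on all of $\cD\times\cD$. It is the sum of a
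function independent of $b_j$ and a function independent of $a_j$, and both of
these are degenerate. Summing over $j$ shows that $c$ agrees on $P$ with a sum
of degenerate functions. The van Kampen obstruction vanishes by
Lemma~\ref{lem:deg}. The last assertion follows from Proposition~\ref{prop:SW}.
\end{proof}

\begin{rem}\label{rem:limit}
The constant in Proposition~\ref{prop:one} has not been optimized. However, it
cannot be raised to $3$ by changing $\alpha$ or the choice of $r$ and $s$.
Suppose that the proposition holds for some $\alpha>0$ with $\gamma$ in place of $2.7$.

Take $x$ and $y$ to be the indicator functions of two disjoint pairs. With
probability $1/3$ the two chords cross, and then $S(r,s)$ has weight at least $1$.
Hence $\gamma\le2\cdot3^{1/(2\alpha)}$.

Next take $x=y=1$ on a set of five elements. For distinct $a,b,a'$, the expression
\[
t(a,b)+t(b,a')+t(a',a)-t(b,a)-t(a',b)-t(a,a')
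\]
equals $\pm1$, while the corresponding expression for $r(a)+s(b)$ is zero. Thus
every triple contains a pair from $S(r,s)$, and $|S(r,s)|\ge4$ by Mantel's theorem.
Hence $\gamma\le5\cdot4^{-1/(2\alpha)}$.

The two upper bounds are equal when $12^{1/(2\alpha)}=5/2$, and together they give
$\gamma<2.9995$.
\end{rem}

\section{Deleting vertices from Kneser graphs}\label{Sec:Kneser}

Theorem~\ref{thm:main} combines with Proposition~\ref{prop:Sar} as follows.

\begin{thm}\label{thm:Kneser}
Suppose that $k\ge4$ and $n\ge2k$. Let $\cD$ be a nonempty $k$-partite family of
$k$-subsets of $[n]$. If $|\cD|<2.7^k$, then
\[
\chi(\KG(n,k)-\cD)\ge n-2k+1.
\]
\end{thm}
\begin{proof}
Let $K$ consist of the members of $\cD$ and all subsets of $[n]$ with at most
$k-1$ elements. By Theorem~\ref{thm:main}, the complex $K$ embeds in $\RR^{2k-2}$.

Every $(k+1)$-set contains either an element outside the parts or two elements
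of the same part. It therefore has a $k$-subset that is not in $\cD$.
Hence the minimal nonfaces of $K$ are exactly the $k$-sets outside $\cD$, and their
disjointness graph is $\KG(n,k)-\cD$. If this graph had chromatic number at most
$n-2k$, then Proposition~\ref{prop:Sar} with $d=2k-2$ would contradict the
existence of the embedding.
\end{proof}

\begin{rem}
For $n\ge3k$, recall the construction in~\cite{KK}. Choose $k$ disjoint triples in
$[n]$. Use one color for each of the other $n-3k$ points, assigned to sets containing
that point. Use one color for each triple, assigned to sets containing at least two of
its points. Only the $3^k$ transversals of the triples remain uncolored.

Thus, for $k\ge4$ and $n\ge3k$, the least size of a $k$-partite family whose deletion
makes $\KG(n,k)$ colorable with $n-2k$ colors lies between $2.7^k$ and $3^k$.
The same two bounds hold for the least number of facets of a $(k-1)$-dimensional
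complex with $k$-partite facets that does not embed in $\RR^{2k-2}$.
\end{rem}

\section*{Appendix}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

Here we verify the numerical bounds used in the proof of Lemma~\ref{lem:block}.

\begin{lem}\label{lem:num}
Let $m,l\ge2$ be integers.
\begin{itemize}
\item[\rm (i)] $g(m)\ge m-1$.
\item[\rm (ii)] Put $\kappa=1$ if $\min\{m,l\}=2$, and $\kappa=5/3$ otherwise. Then
\[
(m-1)(l-1)-\kappa\le\frac57\,g(m)g(l).
\]
\end{itemize}
\end{lem}
\begin{proof}
Set $h(m)=g(m)/(m-1)$. Logarithmic differentiation shows that $h$ is increasing
for $m\ge3$. We have $g(2)=1$, and $g(3)>2$ because $3^{12}>2^{19}$. This proves~(i).

Direct evaluation gives
\[
g(4)>3.28,\qquad g(5)>4.8,\qquad g(6)>6.5,\qquad g(7)>8.5.
\]
In particular, $h(4)>1.09$, $h(5)>1.2$, $h(6)>1.3$ and $h(7)>1.4$.
The inequality in~(ii) is immediate if $h(m)h(l)\ge7/5$. We may assume that
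$m\le l$, and then only the pairs in Table~\ref{Tab:num} remain.
\end{proof}

\begin{table}[hbt]
\caption{The remaining cases of Lemma~\ref{lem:num}~(ii)}
\label{Tab:num}
\begin{center}
{\small
\begin{tabular}{c|c|c||c|c|c}
\hline
$(m,l)$ & Left side & Right side &
$(m,l)$ & Left side & Right side\\
\hline
$(2,2)$ & $0$ & $>0.71$ & $(3,4)$ & $13/3$ & $>4.68$\\
$(2,3)$ & $1$ & $>1.42$ & $(3,5)$ & $19/3$ & $>6.85$\\
$(2,4)$ & $2$ & $>2.34$ & $(3,6)$ & $25/3$ & $>9.28$\\
$(2,5)$ & $3$ & $>3.42$ & $(4,4)$ & $22/3$ & $>7.68$\\
$(2,6)$ & $4$ & $>4.64$ & $(4,5)$ & $31/3$ & $>11.24$\\
$(3,3)$ & $7/3$ & $>2.85$ & & &\\
\hline
\end{tabular}
}
\end{center}
\end{table}

\end{document}
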